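# Bayesian conditioning is universal for statistical problem solving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag, Gierasimczuk and Smets proved that every inductive problem solvable from error-free observations is solvable by AGM conditioning. We prove the corresponding theorem for random data and Bayes' rule. In any dominated i.i.d. model, if some method answers a question in the limit, then there is a single countably additive prior whose posterior converges almost surely to the true answer at *every* parameter value. No compactness, prior-mass or uniform testability assumption is needed. We also show that every dominated i.i.d. model on a separable metric space has an everywhere weakly consistent prior, and that estimation rates transfer to posteriors. Under a σ-compactness condition, the worst-case price of using a fixed prior is a factor of exact order log log n in sample size. Finally, we answer a question of Ryabko on Bayesian prediction.

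## 1. Introduction

Does rational belief change restrict what can be learned? Baltag, Gierasimczuk and Smets [1] showed that it does not, when observations are true propositions and rationality means AGM conditioning. Their agents need non-wellfounded priors. Scientific data are usually random, and the standard rule of belief change for them is Bayes' rule. We therefore ask:

> If some method converges to the truth in every possible world, does some Bayesian?

**Previous results.**

- *Solvability by arbitrary methods.* Topological criteria were given by Dembo and Peres [3], Genin and Kelly [9], and Boeken et al. [2]. These results construct tests, not priors.

- *Almost every world.* Doob [5] proved posterior consistency outside a set of prior probability zero. Kleijn [15, Theorem 2.4] proved that testability and posterior convergence are equivalent in the same almost-everywhere sense. Ritov et al. [20] gave a version with rates. The exceptional set can be topologically almost everything [8], and natural priors can be inconsistent [4].

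- *Every world, under further hypotheses.* Schwartz's theorem [22] needs uniform tests and prior mass on Kullback–Leibler neighbourhoods. Some simple models admit no such prior [15, Example 1.3]. Kleijn weakens the mass condition to remote contiguity, which remains a hypothesis on the prior. Tail-free priors are everywhere weakly consistent [8], but need not live on a given submodel. General constructions attaining rates [10, 12] require entropy or likelihood-ratio conditions, and the generic prior of [12] changes with the sample size.

- *Decision theory.* Complete class theorems need compactness, limits of priors, or nonstandard priors [23, 6].

- *Prediction.* On a finite alphabet, some Bayesian matches any predictor up to cumulative log loss $8\log n+O(\log\log n)$, and a constant bound is impossible. Ryabko proved this in [21] and asked whether the logarithm is necessary.

**What is new.** Theorem 1 answers the displayed question affirmatively for all dominated i.i.d. models. Theorems 2–4 treat estimation, dependent data and sharp rates. Theorem 5 answers Ryabko's question. To my knowledge these results are new.

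## 2. Setting and results

A *model* is a family $(P_\theta)_{\theta\in\Theta}$ of probability measures on a space $\Omega$ with a filtration $(\mathcal F_n)_{n\ge1}$. The nonempty set $\Theta$ needs no topology or measurable structure.

All models are assumed *dominated*: on each $\mathcal F_n$, the $P_\theta$ have densities $p_{\theta,n}$ with respect to a σ-finite measure $\mu_n$. A model is *i.i.d.* if $\Omega=\mathcal X^{\mathbb N}$ with its usual filtration and $P_\theta=Q_\theta^{\mathbb N}$.

For a countably supported probability $w$ on $\Theta$, put
$$m_n=\sum_\theta w(\theta)p_{\theta,n},\qquad \Pi_n(\theta)=\frac{w(\theta)p_{\theta,n}}{m_n}.$$
Call $w$ *full* if $P_\theta(m_n=0)=0$ for all $\theta$ and $n$. Unless stated otherwise, **a prior is a full, countably supported probability on $\Theta$.** It never depends on $n$.

Domination is necessary for the question to make sense. If the posterior of any prior is determined almost surely under every $P_\theta$, then its predictive distributions dominate the model.

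### Questions

A *question* is a map $g:\Theta\to I$ with $I$ countable. Its fibres are the *answers*. It is *solvable* if there are $\mathcal F_n$-measurable $\delta_n:\Omega\to I$ with $P_\theta(\delta_n\ne g(\theta))\to0$ for every $\theta$.

A *forecaster* $\pi$ is an adapted sequence of probability vectors $\pi_n$ on $I$. Its total Brier loss is
$$\mathrm{Br}(\theta,\pi)=\sum_n E_\theta\|e_{g(\theta)}-\pi_n\|_2^2,$$
where $(e_i)$ is the standard basis of $\ell^2(I)$. A prior gives the forecaster $\pi_n(i)=\Pi_n\{g=i\}$, whose loss we write $\mathrm{Br}(\theta,\Pi)$.

**Theorem 1 (universality).**

(a) In any model, suppose $\mathrm{Br}(\theta,\pi)<\infty$ for every $\theta$. For each $\eta>0$ there is a prior such that
$$\mathrm{Br}(\theta,\Pi)\le \mathrm{Br}(\theta,\pi)+\eta\qquad\text{for every }\theta.$$

(b) In an i.i.d. model, a question is solvable if and only if there is a prior such that, for every $\theta$,
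$$\Pi_n\{\theta':g(\theta')=g(\theta)\}\to1\qquad P_\theta\text{-almost surely}.$$

(c) If moreover $\mathcal X$ is countable, these conditions hold if and only if every answer is $F_\sigma$ in $\Theta$ for the total variation distance between the $Q_\theta$.

In a pseudometric space, the $F_\sigma$ sets are exactly the countable unions of locally closed sets. So the criterion in (c) is the one found in [1] for error-free data.

The setting of [1] also falls under (a). Let $\theta$ be a state together with a data stream for it, and let $P_\theta$ be the point mass on that stream. A solver errs finitely often on each stream, so its Brier loss is finite. For earlier Bayesian results with error-free data, see [14, 18].

### Estimation

Now let $g$ map $\Theta$ into a separable metric space $(M,d)$. An *estimator* is an adapted $M$-valued sequence $T_n$. Write
$$\tau_n(\theta,r)=\Pi_n\{\theta':d(g(\theta'),g(\theta))>r\}.$$
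A prior is *consistent* if $\tau_n(\theta,r)\to0$ under $P_\theta$ for every $\theta$ and $r>0$. An estimator is *consistent* if $T_n\to g(\theta)$ under every $P_\theta$. We specify the mode of convergence each time.

**Theorem 2 (transfer of rates).** Let $r_n>0$. Parts (a) and (b) hold in any model.

(a) If an estimator satisfies $\sum_nP_\theta(d(T_n,g(\theta))>r_n)<\infty$ for every $\theta$, then some prior satisfies $\sum_nE_\theta\tau_n(\theta,2r_n)^2<\infty$ for every $\theta$. If $\sum_n\sup_\theta P_\theta(d(T_n,g(\theta))>r_n)<\infty$, the prior can also be chosen so that $\sup_\theta E_\theta\tau_n(\theta,2r_n)\to0$.

(b) Conversely, if a prior satisfies $\sum_nE_\theta\tau_n(\theta,r_n)^2<\infty$ for every $\theta$, then some estimator satisfies $\sum_nP_\theta(d(T_n,g(\theta))>3r_n)<\infty$ for every $\theta$.

(c) Every i.i.d. model on a separable metric space has a prior that is almost surely consistent for $Q_\theta$ in the weak topology.

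The next two theorems use a σ-compactness condition.

> **(C)** $\Theta$ is an increasing union of sets $K_s$, each totally bounded for total variation on every $\mathcal F_n$.

Every family of processes over a finite alphabet satisfies (C). An i.i.d. model satisfies it when $\{Q_\theta\}$ is a countable union of sets totally bounded in total variation. Examples are any subfamily of a family that depends continuously, in total variation, on a parameter in $\mathbb R^k$, and the family of all Hölder densities on a cube.

**Theorem 3 (estimation without a rate).** Assume (C).

(a) In an i.i.d. model, an estimator consistent in probability exists if and only if an almost surely consistent prior exists.

(b) For arbitrarily dependent data, if an almost surely consistent estimator exists, then some prior is consistent in probability.

For example, apply (b) to empirical word frequencies and use the ergodic theorem. It follows that every family of stationary ergodic processes over a finite alphabet carries a prior that is consistent in probability, for the weak topology, at each of its members.

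**Theorem 4 (the price of a fixed prior).** In an i.i.d. model, let $r_n>0$ be nonincreasing. Suppose that for every $\theta$ we have $P_\theta(d(T_n,g(\theta))>r_n)\le1/4$ for all large $n$.

(a) Some prior has $\tau_n(\theta,6r_{n^*})\to0$ almost surely for every $\theta$, where $n^*=\lfloor n/(10\log n)\rfloor$.

(b) Under (C), one may take $n^*=\lfloor n/(100\log\log n)\rfloor$.

(c) The order $\log\log n$ is optimal. There is a $G_\delta$ set $\Theta\subset\mathbb R$ such that, for $Q_\theta=N(\theta,1)$ and $g(\theta)=\theta$, no Borel prior on $\Theta$, discrete or not, has
$$\tau_n\Big(\theta,\tfrac15\sqrt{(\log\log n)/n}\Big)\to0$$
in probability for every $\theta\in\Theta$. This model satisfies (C), and the sample mean has $r_n=2/\sqrt n$.

### Prediction

For laws $P,\rho$ on $\mathcal X^{\mathbb N}$ with $\mathcal X$ finite, let
$$L_n(P,\rho)=E_P\log\frac{P(X_1,\dots,X_n)}{\rho(X_1,\dots,X_n)}.$$
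All logarithms are natural.

**Theorem 5.** Let $\Theta$ be any nonempty set of such laws, $\rho$ any such law, and $0\le h(n)\to\infty$. There is a countable mixture $\nu$ of members of $\Theta$ with
$$L_n(P,\nu)\le L_n(P,\rho)+h(n)+4\qquad\text{for all }P\in\Theta\text{ and all }n.$$

By [21, Theorem 2], $h$ cannot be replaced by a constant. So Theorem 5 closes the gap left there.

## 3. A variational theorem

The idea is to treat all sample sizes as one decision problem. Consider the advantage that a Bayesian expects to have over a given method, as a function of her unnormalized prior. Suppose she does worse than the method at some $\theta$. Then adding mass at $\theta$ reduces this advantage. At an almost stationary prior, therefore, she cannot do much worse anywhere.

We use two classical results.

- **Halmos–Savage [11].** A family of probabilities dominated by a σ-finite measure has a countable subfamily with the same common null sets.
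- **Ekeland [7].** Let $W$ be a complete metric space, and let $F:W\to[0,\infty]$ be lower semicontinuous and not identically infinite. For every $\eta>0$ there is $w\in W$ with $F(w)<\infty$ and $F(v)\ge F(w)-\eta\,\mathrm{dist}(v,w)$ for all $v\in W$.

**Theorem 6.** Let $H$ be a separable Hilbert space. For each $n$, let $f_n:\Theta\times\Omega\to H$ be bounded and $\mathcal F_n$-measurable in $\omega$. Suppose
$$R(\theta):=\sum_nE_\theta\|f_n(\theta)\|^2<\infty\qquad\text{for every }\theta.$$
For each $\eta>0$ there is a prior whose posterior means $u_n=\sum_{\theta'}\Pi_n(\theta')f_n(\theta')$ satisfy
$$\sum_nE_\theta\|f_n(\theta)-u_n\|^2\le R(\theta)+\eta\qquad\text{for every }\theta. \tag{1}$$

*Proof.* **The space of weights.** Apply Halmos–Savage on each $\mathcal F_n$, and let $\{\theta_1,\theta_2,\dots\}$ be the union of the resulting subfamilies. Put $w^0(\theta_j)=2^{-j}/(1+R(\theta_j))$, and $w^0=0$ elsewhere. The set
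$$Z_n=\Big\{\sum_\theta w^0(\theta)p_{\theta,n}>0\Big\}$$
has probability one under each $P_{\theta_j}$, hence under every $P_\theta$.

Let $(Z,\mu)$ be the disjoint union of the spaces $(Z_n,\mathcal F_n,\mu_n)$. Let $p_\theta$ and $f_\theta$ be the functions on $Z$ equal to $p_{\theta,n}$ and $f_n(\theta)$ on $Z_n$. Then $R(\theta)=\int p_\theta\|f_\theta\|^2d\mu$.

Let $W=\{w\in\ell^1(\Theta):w\ge w^0\}$, which is complete in the $\ell^1$ norm. For $w\in W$ define
$$m_w=\sum_\theta w(\theta)p_\theta,\qquad a_w=\sum_\theta w(\theta)p_\theta f_\theta,\qquad F(w)=\int_Z\frac{\|a_w\|^2}{m_w}\,d\mu.$$
Here $0<m_w<\infty$ almost everywhere. Cauchy–Schwarz gives $F(w^0)\le\sum_\theta w^0(\theta)R(\theta)\le1$.

**Lower semicontinuity.** Let $w^k\to w$ in $W$. Since $f_n$ is bounded, $m_{w^k}\to m_w$ and $a_{w^k}\to a_w$ in $L^1$ on each $Z_n$. Every subsequence therefore has a further subsequence along which both converge almost everywhere on $Z$. Fatou's lemma gives $F(w)\le\liminf_kF(w^k)$.

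**Adding an atom.** Take $w$ from Ekeland's principle, and write $m=m_w$, $a=a_w$, $u=a/m$. For $s\ge0$ and $f\in H$, expanding the squares gives
$$\frac{\|a+sf\|^2}{m+s}=\frac{\|a\|^2}{m}+s\|f\|^2-\frac{ms}{m+s}\|f-u\|^2 .$$
Fix any $\theta\in\Theta$ and $t>0$. Put $s=tp_\theta$ and $f=f_\theta$, and integrate. The first two terms on the right are integrable, and the third is at most their sum. Since $w+t\mathbf 1_{\{\theta\}}\in W$,
$$-\eta t\le F(w+t\mathbf 1_{\{\theta\}})-F(w)=tR(\theta)-t\int\frac{m}{m+tp_\theta}\,p_\theta\|f_\theta-u\|^2d\mu .$$
Divide by $t$ and let $t\downarrow0$. Monotone convergence yields
$$\int p_\theta\|f_\theta-u\|^2d\mu\le R(\theta)+\eta.$$
The probability $w/\|w\|_1$ is countably supported and full, and its posterior mean on $Z_n$ is $u$. This proves (1). ∎

Taking $\eta=1$ and using $\|u\|^2\le2\|f\|^2+2\|f-u\|^2$, we also get
$$\sum_nE_\theta\|u_n\|^2\le4R(\theta)+2\qquad\text{for every }\theta. \tag{2}$$

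## 4. Proofs of Theorems 1 and 2

We use a standard amplification: the metric median of Nemirovski and Yudin, in the form given by Hsu and Sabato [13]. For tests, compare [17].

In an i.i.d. model, apply $T_m$ to $b$ disjoint blocks of $m$ observations, obtaining $Y_1,\dots,Y_b$. For each $a$, let $R_a$ be the least radius of a closed ball about $Y_a$ that contains $Y_{a'}$ for more than $b/2$ indices $a'$. Let $T[m,b]$ be the first $Y_a$ minimizing $R_a$.

**Lemma 7.** If $P_\theta(d(T_m,g(\theta))>r)\le1/4$, then
$$P_\theta\big(d(T[m,b],g(\theta))>3r\big)\le e^{-b/8}.$$

*Proof.* By Hoeffding's inequality, with probability at least $1-e^{-b/8}$ more than half of the $Y_a$ lie within $r$ of $g(\theta)$. In that case $\min_aR_a\le2r$. Any two strict majorities intersect, so the selected point is within $2r$ of one of those $Y_a$. ∎

**Proof of Theorem 1.** (a) Apply Theorem 6 with $H=\ell^2(I)$ and $f_n(\theta)=e_{g(\theta)}-\pi_n$. Then $R(\theta)=\mathrm{Br}(\theta,\pi)$, and the left side of (1) is $\mathrm{Br}(\theta,\Pi)$.

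(b) Suppose $\delta$ solves the question. Give $I$ the discrete metric and put $\delta'_n=\delta[\lfloor\sqrt n\rfloor,\lfloor\sqrt n\rfloor]$. For each $\theta$ and all large $n$, Lemma 7 with $r=1/4$ gives
$$P_\theta(\delta'_n\ne g(\theta))\le e^{-\lfloor\sqrt n\rfloor/8}.$$
So the forecaster $\pi_n=e_{\delta'_n}$ has finite Brier loss everywhere. By (a), some prior satisfies
$$E_\theta\sum_n\big(1-\Pi_n\{g=g(\theta)\}\big)^2<\infty\qquad\text{for every }\theta.$$
The summands therefore tend to zero almost surely. Conversely, given such a prior, output the answer of posterior probability greater than $1/2$ whenever there is one.

(c) The map $\theta\mapsto P_\theta(\delta_n=i)$ is continuous. If $\delta$ solves the question, then
$$\{g=i\}=\bigcup_N\bigcap_{n\ge N}\{\theta:P_\theta(\delta_n=i)\ge2/3\},$$
which is $F_\sigma$.

Conversely, cover $\Theta$ by closed sets $C_1,C_2,\dots$, each contained in one answer. By Scheffé's lemma, the $\ell^2$ distance between mass functions induces the total variation topology. The empirical mass function satisfies $E_\theta\|\hat Q_n-Q_\theta\|_2^2\le1/n$. Output the answer of the first $C_j$ within $\ell^2$ distance $n^{-1/3}$ of $\hat Q_n$, if there is one. With probability tending to one, this selects the first $C_j$ containing $\theta$, because the finitely many earlier sets are at positive distance from $\theta$. ∎

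**Proof of Theorem 2.** (a) Let $B_n(\theta)=\{d(T_n,g(\theta))>r_n\}$, and apply (2) to $f_n(\theta)=\mathbf 1_{B_n(\theta)}$. The variables $v_n(\omega)=\Pi_n\{\theta':\omega\in B_n(\theta')\}$ then satisfy $\sum_nE_\theta v_n^2<\infty$. By the triangle inequality,
$$\tau_n(\theta,2r_n)\le v_n+\mathbf 1_{B_n(\theta)}. \tag{3}$$
This proves the first claim.

For the second, choose $1\le c_n\to\infty$ with $S=\sum_nc_n\sup_\theta P_\theta(B_n(\theta))<\infty$, and use $f_n(\theta)=\sqrt{c_n}\,\mathbf 1_{B_n(\theta)}$ instead. Then (2) gives $\sum_nc_nE_\theta v_n^2\le4S+2$ for all $\theta$. Both conclusions follow from (3).

(b) Enumerate the atoms of the prior. Let $T_n=g(\theta')$ for the first atom $\theta'$ with $\tau_n(\theta',2r_n)<1/2$, and let $T_n$ be a fixed point of $M$ if there is none.

Suppose $\tau_n(\theta,r_n)<1/2$. Then some atom has its $g$-value within $r_n$ of $g(\theta)$, and this atom qualifies. Two sets of posterior mass greater than $1/2$ intersect, so $d(T_n,g(\theta))\le3r_n$. Finally, $P_\theta(\tau_n(\theta,r_n)\ge1/2)\le4E_\theta\tau_n(\theta,r_n)^2$.

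(c) There are continuous functions $h_j:\mathcal X\to[0,1]$, $j\ge1$, such that $Q\mapsto(2^{-j}\int h_j\,dQ)_j$ embeds the weak topology into $\ell^2$ [19, §II.6]. Let $g(\theta)$ be the image of $Q_\theta$, and $T_m$ the image of the empirical measure. Then $E_\theta\|T_m-g(\theta)\|^2\le1/m$.

Put $b=\lfloor\sqrt n\rfloor$. By Chebyshev's inequality and Lemma 7, the estimator $T[b,b]$ satisfies the hypothesis of (a) with $r_n=6/\sqrt b\to0$. ∎

## 5. An equilibrium lemma

Theorem 6 sums errors over all sample sizes. For the remaining results we must control a long interval of sample sizes at the cost of one. We do this with a fixed point, using Nash's argument [16].

**Lemma 8.** Let $(D_i)$ be countably many finite nonempty sets, and let $\Delta$ be the product of their probability simplices. Let $\varphi_{i,\theta}:\Delta\to\mathbb R$ be continuous for each $\theta\in D_i$. Then some $q\in\Delta$ satisfies
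$$\varphi_{i,\theta}(q)\le\bar\varphi_i(q):=\sum_{\theta'\in D_i}q_i(\theta')\varphi_{i,\theta'}(q)\qquad\text{for all }i\text{ and }\theta\in D_i.$$

*Proof.* Put $c_{i,\theta}=(\varphi_{i,\theta}-\bar\varphi_i)_+$ and $c_i=\sum_\theta c_{i,\theta}$. The map
$$q_i(\theta)\mapsto\frac{q_i(\theta)+c_{i,\theta}(q)}{1+c_i(q)}$$
is a continuous self-map of the compact convex set $\Delta$. By the Schauder–Tychonoff theorem it has a fixed point, at which $q_i(\theta)c_i=c_{i,\theta}$. For each $i$, some $\theta$ with $q_i(\theta)>0$ has $\varphi_{i,\theta}\le\bar\varphi_i$. Hence $c_i=0$. ∎

**Lemma 9.** For each $i$ in a nonempty countable set, suppose we are given:

- a finite nonempty set $D_i\subset\Theta$;
- a mass $\alpha_i>0$, with $\sum_i\alpha_i<\infty$;
- a finite nonempty set $W_i$ of times;
- events $B_{i,n}(\theta)\in\mathcal F_n$, for $n\in W_i$ and $\theta\in\Theta$.

Put
$$A_i=\sum_j\alpha_j\max_{\theta\in D_j}P_\theta\Big(\bigcup_{n\in W_i}B_{i,n}(\theta)\Big).$$
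Then there is a probability with support $\bigcup_iD_i$ for which the variables
$$U_i(\omega)=\max_{n\in W_i}\Pi_n\{\theta':\omega\in B_{i,n}(\theta')\}$$
satisfy $E_\theta U_i^2\le8A_i/\alpha_i$ for all $i$ and all $\theta\in D_i$.

*Proof.* Let $\lambda_i$ be uniform on $D_i$. For $q\in\Delta$, use the weights
$$w_q=\tfrac12\sum_i\alpha_i(q_i+\lambda_i).$$
Normalizing them does not change the posterior. Put $\varphi_{i,\theta}(q)=E_\theta U_i^2$.

The map $q\mapsto w_q$ is continuous into $\ell^1$. So the numerators and denominators of the posterior probabilities are continuous in $L^1(\mu_n)$, hence in $P_\theta$-probability. For $\theta\in D_i$, the denominators are $P_\theta$-almost surely positive. By bounded convergence, $\varphi_{i,\theta}$ is continuous. Take $q$ from Lemma 8.

Consider the finite joint measure $\mathbf P=\sum_\theta w_q(\theta)\,\delta_\theta\otimes P_\theta$ and the event
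$$B=\Big\{(\theta,\omega):\omega\in\bigcup_{n\in W_i}B_{i,n}(\theta)\Big\}.$$
We have $\mathbf P(B)\le A_i$ and $U_i\le\max_{n\in W_i}\mathbf P(B\mid\mathcal F_n)$, where the conditioning is on the data alone. Doob's $L^2$ maximal inequality gives
$$\tfrac12\alpha_i\bar\varphi_i(q)\le\int U_i^2\,d\mathbf P\le4A_i.$$
Since $\varphi_{i,\theta}(q)\le\bar\varphi_i(q)$, the lemma follows. ∎

We will take the $D_i$ to be nets for total variation, $\sup_{A\in\mathcal F_N}|P_\theta(A)-P_{\theta'}(A)|$. Two facts will be used.

- If $\theta$ is within $\varepsilon$ of $D_i$ on $\mathcal F_N$, where $N\ge\max W_i$, then $E_\theta U_i^2\le8A_i/\alpha_i+\varepsilon$.
- If on each $\mathcal F_n$ every $\theta$ is approximated arbitrarily well by atoms, then the probability is full. Indeed, $\{m_n=0\}$ is null under every atom.

## 6. Proof of Theorem 3

Given an estimator, put
$$\varepsilon_k(\theta,t)=P_\theta\big(d(T_n,g(\theta))>1/k\text{ for some }n\ge t\big).$$
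This is nondecreasing in $k$ and nonincreasing in $t$. We construct the priors for (a) and (b) together.

- In case (b), $\varepsilon_k(\theta,t)\to0$ as $t\to\infty$. Set $\beta_s=2$.
- In case (a), first replace $T_n$ by $T[\lfloor\sqrt n\rfloor,\lfloor\sqrt n\rfloor]$. By Lemma 7, $\varepsilon_k(\theta,t)$ then decays faster than every power of $t$. Set $\beta_s=s+1$.

**Classes and masses.** For integers $1\le k\le s^{1/4}$, define
$$C_{k,s}=\{\theta\in K_s:\varepsilon_k(\theta,s)\le2^{-k}\beta_s^{-k^2}\},\qquad\alpha_{k,s}=2^{-s}\beta_s^{k^2}.$$
Discard the indices for which $C_{k,s}$ is empty. The total mass $S=\sum\alpha_{k,s}$ is finite, because $\beta_s^{k^2}\le(s+1)^{\sqrt s}$. For fixed $\theta$ and $k$, we have $\theta\in C_{k,s}$ for all large $s$.

**Times and nets.** We choose $n_1<n_2<\cdots$ recursively. Once $n_{s+1}$ is chosen, use (C) to take finite $2^{-s}$-nets $D_{k,s}\subset C_{k,s}$ on $\mathcal F_{n_{s+1}}$.

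When $n_s$ is to be chosen, the nets $D_{j,t}$ with $t\le s-2$ are already known, and their union is finite. Take $n_s$ so large that
$$\varepsilon_s(\theta,n_s)\le4^{-s}\ \text{ on this union},\qquad\sum_{t>n_s}\sum_j\alpha_{j,t}\le4^{-s}. \tag{4}$$

Apply Lemma 9 with $W_{k,s}=[n_s,n_{s+1})$ and $B_{(k,s),n}(\theta)=\{d(T_n,g(\theta))>1/k\}$. The resulting prior is full.

**The estimate.** We have
$$A_{k,s}\le\sum_{j,t}\alpha_{j,t}\max_{\theta\in D_{j,t}}\varepsilon_k(\theta,n_s).$$
Fix $k$ and let $s$ be large. The following four groups cover all terms.

1. Terms with $t\le s-2$ contribute at most $S4^{-s}$, by (4).
2. Terms with $t>n_s$ contribute at most $4^{-s}$, by (4).
3. If $s-1\le t\le n_s$ and $j\ge k$, then $\varepsilon_k(\theta,n_s)\le\varepsilon_j(\theta,t)\le2^{-j}\beta_t^{-j^2}$ on $D_{j,t}$. These terms contribute at most $4\cdot2^{-s}$.
4. Terms with $t\ge s-1$ and $j<k$ contribute at most
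$$k\sum_{t\ge s-1}2^{-t}\beta_t^{(k-1)^2}\le6k\,2^{-s}\beta_s^{(k-1)^2}.$$
Here we use that $\beta_t$ is nondecreasing and that, for large $t$, consecutive summands have ratio at most $3/4$.

Dividing by $\alpha_{k,s}$ gives
$$A_{k,s}/\alpha_{k,s}\le(S+1)2^{-s}+10k\beta_s^{1-2k}.$$
Hence, for every $\theta$ and $k$ and all large $s$,
$$E_\theta U_{k,s}^2\le(8S+9)2^{-s}+80k\,\beta_s^{1-2k}. \tag{5}$$

In case (a), this bound is summable in $s$ for each $k\ge2$. So $U_{k,s}\to0$ almost surely.

In case (b), note that $U_{k,s}\le U_{j,s}$ for $j\ge k$. Then (5) gives $\limsup_sE_\theta U_{k,s}^2\le80j\,2^{1-2j}$ for every $j\ge k$. So $U_{k,s}\to0$ in probability.

For $n\in[n_s,n_{s+1})$, inequality (3) gives
$$\tau_n(\theta,2/k)\le U_{k,s}+\mathbf 1\{d(T_n,g(\theta))>1/k\}.$$
This proves consistency in both cases.

**The converse in (a).** Put $d'=\min(d,1)$ and $J_n(y)=\sum_{\theta'}\Pi_n(\theta')d'(y,g(\theta'))$. Let $T_n$ be the $g$-value of the first atom that minimizes $J_n\circ g$ over the atoms to within $1/n$. Some atom has its $g$-value within $d'$-distance $J_n(g(\theta))$ of $g(\theta)$. Therefore $J_n(T_n)\le2J_n(g(\theta))+1/n$, and
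$$d'(T_n,g(\theta))\le3J_n(g(\theta))+1/n\to0.\qquad∎$$

## 7. Proof of Theorem 4

**(a)** For large $n$, take $b=\lceil9\log n\rceil$ and $m=\lfloor n/b\rfloor\ge n^*$. Fix $\theta$. By Lemma 7, for all large $n$ the error of $T[m,b]$ exceeds $3r_{n^*}$ with probability at most $n^{-9/8}$. Apply Theorem 2(a).

**(b)** For $s\ge20$, put
$$b_s=\lceil40\log s\rceil,\qquad \ell_s=\lfloor2^s/b_s\rfloor,\qquad\alpha_s=s^{-2},\qquad W_s=[2^s,2^{s+1}).$$
Let $C_s$ be the set of $\theta\in K_s$ with $P_\theta(d(T_m,g(\theta))>r_m)\le1/4$ for all $m\ge s$. Every $\theta$ lies in $C_s$ for all large $s$. Discard empty classes, and let $D_s\subset C_s$ be a finite $2^{-s}$-net on $\mathcal F_{2^{s+1}}$.

For all $n\in W_s$, use the same event
$$B_s(\theta)=\{d(T[\ell_s,b_s],g(\theta))>3r_{\ell_s}\}\in\mathcal F_{2^s}.$$
By Lemma 7, $P_\theta(B_s(\theta))\le s^{-5}$ whenever $\theta\in C_t$ and $t\le \ell_s$. The masses $\alpha_t$ with $t>\ell_s$ sum to at most $1/\ell_s$. Thus $A_s\le s^{-5}+1/\ell_s$.

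Lemma 9 gives a full prior such that, for every $\theta$ and all large $s$,
$$E_\theta U_s^2\le8s^{-3}+8s^2/\ell_s+2^{-s}.$$
This is summable, so $U_s\to0$ almost surely. By Borel–Cantelli, almost surely only finitely many $B_s(\theta)$ occur. Finally, $\ell_s\ge n^*$ for $n\in W_s$ and large $s$. Inequality (3) completes the proof.

**(c)** Enumerate the rationals as $(q_i)$, and set
$$\Theta=\bigcap_N\bigcup_{i\ge N}(q_i-e^{-i},\,q_i+e^{-i}).$$
This is a dense $G_\delta$ set. Write $\rho_n=\frac15\sqrt{(\log\log n)/n}$ and $I(y,r)=[y-r,y+r]$.

Suppose that a Borel probability $\Pi$ concentrated on $\Theta$ has the stated property. We show that on some interval $\Pi$ is too evenly spread to be concentrated on $\Theta$.

*Step 1: uniformity on an interval.* Given the sample mean $x$, the posterior is proportional to $e^{-n(x-\theta')^2/2}\,\Pi(d\theta')$. Define $H_n(\theta)=E_\theta\tau_n(\theta,\rho_n)$ for all real $\theta$. By Fatou's lemma, $H_n$ is lower semicontinuous. The closed sets
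$$\{\theta:H_n(\theta)\le1/4\text{ for all }n\ge N\}$$
cover $\Theta$. By Baire's theorem, one of them contains an open interval $J$. Fix a nonempty bounded open interval $J'$ whose closure lies in $J$.

*Step 2: comparison of neighbouring intervals.* Let $\theta\in J$, and let $n\ge N$ be so large that $\rho:=\rho_n\ge n^{-1/2}$. The event $\tau_n(\theta,\rho)\le1/2$ has $P_\theta$-probability at least $1/2$. The event $|x-\theta|\le\rho$ has probability greater than $1/2$. Choose $x$ in both.

On $I(\theta,4\rho)$, the function $e^{-n(x-\theta')^2/2}$ lies between $e^{-25n\rho^2/2}=(\log n)^{-1/2}$ and $1$. The posterior gives $I(\theta,\rho)$ at least half its mass, so
$$\Pi\big(I(\theta,4\rho)\setminus I(\theta,\rho)\big)\le\sqrt{\log n}\;\Pi(I(\theta,\rho)).$$

Take $\theta=y+3\rho$ with $y\in J'$. The set on the left contains $I(y,\rho)$. Also, $I(y,\rho)$ and $I(\theta,\rho)$ are disjoint subsets of $I(y,4\rho)$. Hence, for all large $n$ and all $y\in J'$,
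$$\Pi(I(y,4\rho_n))\ge\big(1+(\log n)^{-1/2}\big)\,\Pi(I(y,\rho_n)). \tag{6}$$

*Step 3: iteration.* Put $\sigma_j=\rho_{25^j}$. For large $j$ we have $4\sigma_j\le\sigma_{j-1}$ and $\sigma_j\ge5^{-j}\ge e^{-2j}$. Also $\log25^j\le4j$. Iterating (6) gives constants $j_0$ and $C$ such that, for all $y\in J'$ and $j\ge j_0$,
$$\Pi(I(y,e^{-2j}))\le\prod_{l=j_0}^j\Big(1+\frac1{2\sqrt l}\Big)^{-1}\le Ce^{-\sqrt j/2}.$$
Taking $j=\lfloor i/2\rfloor$ shows that
$$\sum_{i:\,q_i\in J'}\Pi(I(q_i,e^{-i}))<\infty.$$
Every point of $\Theta\cap J'$ lies in infinitely many of these intervals. By Borel–Cantelli, $\Pi(J')=\Pi(\Theta\cap J')=0$. But then each $y\in J'$ has $H_n(y)=1$ for all large $n$, contradicting Step 1. ∎

## 8. Proof of Theorem 5

Fix a horizon $N$. Choose a finite mixture $\nu_0$ of members of $\Theta$ that charges every word of length $N$ charged by some member of $\Theta$. For a law $\nu\ge\nu_0/2$, put
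$$G_\nu=\log^+\max_{n\le N}\frac{\rho(X_1,\dots,X_n)}{\nu(X_1,\dots,X_n)}.$$
There are finitely many words of length at most $N$. So there is a constant $K\ge1$ with $G_\nu\le K$ almost surely under every $P\in\Theta$, for all such $\nu$.

Let $D\subset\Theta$ be a finite $1/K$-net on $\mathcal F_N$. For a probability $q$ on $D$, put
$$\nu_q=\tfrac12\nu_0+\tfrac12\sum_{P\in D}q(P)P,\qquad\varphi_P(q)=E_PG_{\nu_q}.$$
Each $\varphi_P$ is continuous.

Under $\nu_q$, the likelihood ratio of $\rho$ to $\nu_q$ is a nonnegative supermartingale of mean at most one. Ville's maximal inequality gives $\nu_q(G_{\nu_q}>t)\le e^{-t}$ for $t\ge0$. So $E_{\nu_q}G_{\nu_q}\le1$, and hence $\sum_Pq(P)\varphi_P(q)\le2$ for every $q$.

By Lemma 8, some $q$ has $\varphi_P(q)\le2$ for every $P\in D$. Write $\nu^N$ for the corresponding mixture. By the net property,
$$E_PG_{\nu^N}\le3\qquad\text{for every }P\in\Theta.$$

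Now choose $0=N_0<N_1<\cdots$ with $h(n)\ge k$ for all $n>N_k$, and let $\nu=\sum_{k\ge1}2^{-k}\nu^{N_k}$. If $N_{k-1}<n\le N_k$, then $k\le h(n)+1$. Therefore, for every $P\in\Theta$,
$$L_n(P,\nu)\le L_n(P,\rho)+3+k\log2\le L_n(P,\rho)+h(n)+4.\qquad∎$$

## 9. Scope

As in [1], the prior depends on the problem. The proofs establish existence and do not produce computable priors. Computable Bayesians are known to be restricted already for error-free data [18].

Two extensions remain unproved. I do not know whether (C) can be dropped from Theorem 3(a). By Theorem 4(a), it can whenever some estimator has a rate $r_n\to0$, however slow. I also do not know whether the convergence in Theorem 3(b) can be made almost sure. Neither point affects Theorem 1, which assumes only domination.
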